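\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\mathrm{id}}

\title{Thick points of the log-correlated Gaussian field in $\R^d$\\ contain no surface of dimension at least $d/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every dimension $d\ge2$, almost surely, every compact set of $\gamma$-thick points of the log-correlated Gaussian field, $\gamma\neq0$, has rational cohomological dimension less than $d/2$. For $d=2$ this is the total disconnectedness theorem of Aru, Papon and Powell. The proof rests on a new symmetry. Every diffeomorphism can be approximated by a random homeomorphism that sends the $\gamma$-thick points of one copy of the field exactly onto those of another, for all $\gamma$ at once. We also deduce a Russo--Seymour--Welsh theorem for surfaces of every dimension $k$ in the level sets of the regularised field. To leading order, the level at which such a surface crosses a box does not depend on the box, and its sign is that of $d/2-k$.
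\end{abstract}

\section{Introduction}

The log-correlated Gaussian field (LGF) on $\R^d$ is the canonical scale-invariant random generalised function \cite{DRSV}. For $d=2$ it is the whole-plane Gaussian free field (GFF). Its thick points carry Gaussian multiplicative chaos and govern the phases of the associated exponential metrics. Their size is well understood. Much less is known about their topology, especially for $d\geq3$, where there are no SLE curves or loop ensembles to work with.

\subsection{Thick points of the LGF and main results}

Fix $d\ge2$. The LGF $h$ is the centered Gaussian distribution with covariance kernel $\log(1/|x-y|)$ on test functions of mean zero. Its additive constant plays no role. Let $\rho$ be a smooth compactly supported probability density, or the uniform measure on the unit sphere. Let $h_r(x)=\int h(x+ry)\rho(dy)$, taken jointly continuous in $(r,x)$, and set
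\[
\T_\gamma(h)=\Big\{x:\lim_{r\to0}\frac{h_r(x)}{\log1/r}=\gamma\Big\},\qquad
\T_*(h)=\Big\{x:\liminf_{r\to0}\frac{|h_r(x)|}{\log1/r}>0\Big\}.
\]
Thus $\T_*(h)$ contains $\T_\gamma(h)$ for every $\gamma\ne0$. These sets do not depend on $\rho$ \cite{CH,Amb}. For $|\gamma|<\sqrt{2d}$, the Hausdorff dimension of $\T_\gamma(h)$ is $d-\gamma^2/2$ \cite{HMP,CH}, which is close to $d$ when $\gamma$ is small.

Using the coupling of the GFF with CLE$_4$, Aru, Papon and Powell \cite{APP} showed that for $d=2$ and $\gamma\neq0$ the set $\T_\gamma(h)$ is nevertheless totally disconnected. This cannot extend verbatim to higher dimensions. Ding, Gwynne and Zhuang \cite{DGZ} proved that for fixed $\gamma>0$ and large $d$, the points of thickness at least $\gamma$ contain an unbounded path. Our first result is an extension that holds for all $d$.

The rational cohomological dimension $\dim_\Q K$ of a compact set $K$ is the largest $n$ such that $\check H^n(K,K';\Q)\ne0$ for some closed $K'\subset K$. It equals $n$ for a topological $n$-ball. It vanishes exactly when $K$ is totally disconnected.

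\begin{theorem}\label{th_dim}
Almost surely, every compact set $K\subset\T_*(h)$ satisfies $\dim_\Q K<d/2$. In particular, almost surely, for all $\gamma\ne0$ the set $\T_\gamma(h)$ contains no homeomorphic image of $[0,1]^k$ with $k\ge d/2$.
\end{theorem}

For example, thick points in $\R^4$ contain no surface, however rough or wildly embedded. The set $\T_*(h)$ is $\sigma$-compact, so for $d=2$ the countable sum theorem shows that it is totally disconnected. This recovers the main theorem of \cite{APP} without CLE$_4$.

Theorem \ref{th_dim} comes from a symmetry of thick points. Hu, Miller and Peres \cite{HMP} proved that planar thick points are conformally invariant. A map that is not conformal changes the law of the field at every scale. We show that an arbitrarily small random correction of the map undoes this change, as far as thickness is concerned.

\begin{theorem}\label{th_inv}
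Let $\psi:U\to V$ be a smooth diffeomorphism between open subsets of $\R^d$, let $\Lambda\subset U$ be compact and let $\epsilon>0$. There is a coupling of two LGFs $h,h'$ and a random locally bi-Lipschitz homeomorphism $\varphi:U\to V$, with $\sup_U|\varphi-\psi|\le\epsilon$, such that almost surely
\[
\sup_{x\in\Lambda}\big|h'_r(\varphi(x))-h_r(x)\big|=o(\log1/r)\qquad\text{as }r\to0.
\]
In particular, $\varphi(\T_\gamma(h)\cap\Lambda)=\T_\gamma(h')\cap\varphi(\Lambda)$ simultaneously for all $\gamma\in\R$.
\end{theorem}

In the plane, for instance, a square and a long thin rectangle cannot be told apart by the topology of their thick points, although their conformal moduli differ.

\subsection{Application to level-set percolation}

Let $I=[-1,1]$ and $1\le k\le d-1$. A \emph{$k$-crossing} is a rational singular $k$-chain $z$ in $I^d=I^k\times I^{d-k}$ that represents a non-zero class in $H_k(I^d,\partial I^k\times I^{d-k};\Q)$. A path between two opposite faces is a $1$-crossing. Writing $|z|$ for the support of $z$, the crossing level of a continuous function $f$ on $I^d$ is
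\[
\LL^k(f)=\sup_{z}\,\min_{|z|}f .
\]
A \emph{box} is a smooth embedding $\mathsf B$ of a neighbourhood of $I^d$ into $\R^d$.

\begin{theorem}\label{th_cross}
There is $\delta=\delta(d)>0$ such that, for all $1\le k\le d-1$ and all boxes $\mathsf B,\mathsf B'$, the following hold almost surely as $r\to0$.
\begin{enumerate}
\item[(i)] $\LL^k(h_r\circ\mathsf B)-\LL^k(h_r\circ\mathsf B')=o(\log1/r)$.
\item[(ii)] If $k\le d/2$, then $\LL^k(h_r\circ\mathsf B)\ge\big(\delta(d/2-k)-o(1)\big)\log1/r$.
\item[(iii)] If $k\ge d/2$, then $\LL^k(h_r\circ\mathsf B)\le\big(\delta(d/2-k)+o(1)\big)\log1/r$.
\end{enumerate}
\end{theorem}

Part (i) is a Russo--Seymour--Welsh statement, to leading order, for surfaces of any dimension and codimension. Parts (ii) and (iii) show that $d/2$ is the exact threshold for the regularised field. When $d=2k$, the set $\{h_r>\gamma\log1/r\}$ eventually contains a $k$-crossing of any given box if $\gamma<0$, and eventually contains none if $\gamma>0$.

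Whether self-dual systems of $(d/2)$-dimensional surfaces have an intermediate phase is a question going back to Aizenman, Chayes, Chayes, Fr\"ohlich and Russo \cite{ACCFR}. For giant cycles on a torus, whose symmetries can be exploited, sharp thresholds were obtained by Duncan, Kahle and Schweinhart \cite{DKS}, who also proved strict monotonicity in $k$; see \cite{SS} for Voronoi percolation. For plaquette percolation, the sharpness of box crossings is listed as an open problem in \cite{KBS}. We are not aware of an earlier comparison of arbitrary boxes for $2\le k\le d-2$.

\subsection{Outline of the proof and further remarks}

Let us discuss Theorem \ref{th_inv}. Transporting white noise by a map preserves thickness at those points where the map is nearly conformal. So we need a map close to $\psi$ that is nearly conformal \emph{near thick points}, and it may be distorted elsewhere.

Such a map exists because a Lipschitz graph spends almost no time where the field is large over a long range of scales (Lemma \ref{lem_curves}). Related statements for fractal percolation are in \cite{Cha,BJJKP}. Near a set with this property, the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP} prescribe the derivative of a map while barely moving it; see also \cite{Bate}.

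The main difficulty is that the correction depends on the field, while the transported field must remain exactly an LGF. We therefore correct the map very slowly, in an adapted way, and transport each range of scales by the map known at its start. A system of weights keeps the accumulated errors bounded at \emph{every} point. The scheme is reminiscent of Nash's construction of $C^1$ isometric embeddings. The idea that crossings should not feel a change of metric appears, for Voronoi percolation and conformal changes, in \cite{BS}.

Theorem \ref{th_inv} converts crossings of one box into crossings of another. Together with duality and a perturbation of the noise, this gives Theorem \ref{th_cross}. Theorem \ref{th_dim} then follows from a topological lemma: a compact set of dimension at least $d/2$ crosses a cube in suitable smooth coordinates.

Some questions are left open. We do not prove that $\T_\gamma(h)$ itself contains compact sets of every dimension less than $d/2$ for small $\gamma$; our sharpness statement is Theorem \ref{th_cross}(ii). Nor do we prove that $\LL^k(h_r)/\log(1/r)$ converges when $k\ne d/2$.

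Section \ref{sec_curves} contains the estimate along Lipschitz graphs. Theorem \ref{th_inv} is proved in Section \ref{sec_inv}, and Theorems \ref{th_cross} and \ref{th_dim} in Section \ref{sec_cons}.

\section{The field is small on average along every Lipschitz graph}\label{sec_curves}

\subsection{White noise approximations}

Fix a smooth radial function $q\ge0$, supported in $B(0,1)$, with $\int q^2=1$. Let $W$ be a white noise on $\R^d\times[0,\infty)$, and let $\F_t$ be generated by its restriction to $\R^d\times[0,t]$. A \emph{matrix field} is a smooth map $A$ from $\R^d$ to the positive definite symmetric matrices that equals $\mathrm{Id}$ outside a compact set. Define
\[
Y^A_{s,t}(x)=\int_s^t\!\!\int e^{du/2}\,q\big(e^uA(x)(y-x)\big)\det A(x)^{1/2}\,W(dy,du),\qquad Y^A_t=Y^A_{0,t}.
\]
Unless stated otherwise, constants $c,C$ depend only on $d$, $q$, the matrix fields and the compact sets under consideration. Matrices carry the operator norm.

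The variable $Y^A_{s,t}(x)$ has variance $t-s$ and depends only on the noise in $B(x,Ce^{-s})\times[s,t]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_cov}
0\le\operatorname{Cov}\big(Y^A_{s,t}(x),Y^A_{s,t}(y)\big)\le\log_+\big(Ce^{-s}/|x-y|\big).
\end{equation}
Spatial derivatives of order $j\geq1$ have variance at most $C_je^{2jt}$. Sobolev embedding, L\'evy's maximal inequality and Gaussian concentration then give, uniformly in $x$ and $t$,
\begin{equation}\label{eq_tail}
\EE e^{c\Xi^2}\le2,\qquad\text{where }\ \Xi=\sup_{B(x,e^{-t})}\Big(e^{-t}\sup_{s\le u\le t}|\nabla Y^A_{s,u}|+\sup_{t\le u\le t+1}|Y^A_{t,u}|\Big).
\end{equation}
By a union bound, on any given compact set and with probability at least $1-Ce^{-t}$,
\begin{equation}\label{eq_grad}
\sup_{s\le u\le t}|\nabla Y^A_{s,u}|\le Ce^t\sqrt t,\qquad\sup_{t\le u\le t+1}|Y^A_{t,u}|\le C\sqrt t .
\end{equation}
Hence these bounds hold almost surely for all large $t$.

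Extending $W$ to $u<0$ and integrating over all $u\in\R$, with $A=\mathrm{Id}$, produces an LGF $h$ modulo constants \cite[Section 4.1.1]{DRSV}. The part coming from $u<0$ is smooth. It is standard (see \cite{CH}, \cite[Section 4]{DGZ} and \cite{Amb}) that almost surely, for every compact $\Lambda$,
\begin{equation}\label{eq_compare}
\sup_{\Lambda}\big|h_{e^{-t}}-Y^{\mathrm{Id}}_t\big|=o(t).
\end{equation}
Indeed, the contribution of time $u\geq0$ to the variance of the difference is $O(e^{-|u-t|})$, and the difference is H\"older continuous at scale $e^{-t}$. Chaining and a union bound give $O(\sqrt t)$.

\subsection{Lipschitz graphs and width functions}

For a unit vector $\mathbf e$ and $L\ge1$, an \emph{$(\mathbf e,L)$-graph} is a Lipschitz curve $\omega$ on a compact interval with $\langle\omega',\mathbf e\rangle=1$ and $|\omega'-\mathbf e|\le L$ almost everywhere.

\begin{lemma}\label{lem_curves}
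Fix $A$, $L\ge1$ and $\beta>0$. There are $\tau,c>0$ such that the following holds for all large multiples $T$ of $\tau$. Let $s\geq0$, $r=e^{-s}$ and $x\in\R^d$, let $\mathbf e$ be a coordinate vector, and let $\Phi:\R^d\to\R^d$ satisfy $\Lip(\Phi-\id)\le1/2$. Set $Z=Y^A_{s,s+T}\circ\Phi$. Then
\[
\PP\Big(\sup_\omega\int_0^{3r}|Z(\omega(u))|\,du>\beta Tr\Big)\le e^{-cT^2},
\]
where $\omega$ ranges over the $(\mathbf e,L)$-graphs on $[0,3r]$ with $|\omega(0)-x|\le Lr$.
\end{lemma}

\begin{proof}
Rescale space so that $3r=1$, and let constants depend on $L$. Take a large integer $\ell$, and put $\tau=\ell\log2$, $T=N\tau$ and $\varrho_i=2^{-i\ell}$. Write $Z=\sum_{i<N}Z_i$, where $Z_i$ comes from the times in $[s+i\tau,s+(i+1)\tau]$. Both $\omega$ and $\Phi$ contract distances by at most a constant factor. So \eqref{eq_cov} gives, for every graph $\omega$ and every $|g|\le1$,
\begin{equation}\label{eq_var}
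\operatorname{Var}\int_0^1g\,Z_i(\omega)\le C\varrho_i,\qquad\operatorname{Var}\int_0^1g\,Z(\omega)\le C .
\end{equation}
By the second bound and the Borell--TIS inequality, it suffices to show that the supremum in the statement has mean at most $\beta T/6$.

Let $\omega_i$ be the piecewise linear interpolation of $\omega$ at the multiples of $\varrho_i$. Round its starting point, and the transverse coordinates of its nodes, to multiples of $4^{-\ell}\varrho_i$. Call the resulting graph $\bar\omega_i$. There are at most $\exp(C\ell/\varrho_i)$ possibilities for $\bar\omega_i$. For each of them, $\int|Z_i(\bar\omega_i)|$ has mean at most $\sqrt\tau$, and by \eqref{eq_var} it has Gaussian tails with variance $C\varrho_i$. Therefore
\begin{equation}\label{eq_net}
\EE\sup_\omega\int_0^1|Z_i(\bar\omega_i)|\le C\sqrt\ell .
\end{equation}

For $y\in\varrho_i\mathbb Z^d$, let $\lambda_i(y)$ be $\varrho_i$ times the Lipschitz constant of $Z_i$ on $B(y,C\varrho_i)$. Let $y_m$ be the point of $\varrho_i\mathbb Z^d$ closest to $\omega(m\varrho_i)$, and put
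\[
H_i^2=\sup_\omega\ \varrho_i\sum_{m<1/\varrho_i}\lambda_i(y_m)^2 .
\]
By \eqref{eq_tail} and a union bound over $C2^{d\ell}$ balls, $\EE\exp(c\lambda_i(y)^2/(4^\ell\ell))\le2$. There are at most $\exp(C/\varrho_i)$ sequences $(y_m)$. Along each of them, the variables $\lambda_i(y_m)$ split into $C$ independent families. H\"older's inequality and a union bound give $\EE H_i^2\le C4^\ell\ell$. Moreover, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_rem}
\int_0^1|Z_i(\omega)-Z_i(\bar\omega_i)|\le\big(\varrho_i^{-1}\|\omega-\omega_i\|_{L^2}+C4^{-\ell}\big)H_i .
\end{equation}

Let $D_m$ be the component of $\omega'$ along the Haar functions with support of length $2^{-m}$. Then $\varrho_i^{-1}\|\omega-\omega_i\|_{L^2}\le\sum_{m\ge i\ell}2^{i\ell-m}\|D_m\|_{L^2}$. Young's inequality yields
\[
\sum_i\varrho_i^{-2}\|\omega-\omega_i\|^2_{L^2}\le4\sum_m\|D_m\|_{L^2}^2\le C .
\]
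Summing \eqref{eq_net} and \eqref{eq_rem} over $i$, we obtain
\[
\EE\sup_\omega\int_0^1|Z(\omega)|\le CN\sqrt\ell+C2^\ell\sqrt{N\ell}.
\]
This is at most $\beta T/6$ if we take first $\ell$ and then $N$ large.
\end{proof}

The next lemma is the construction of \cite{ACP}. We include its short proof.

\begin{lemma}\label{lem_width}
Let $\zeta\in(0,1)$ and $r>0$, and let $\Omega\subset\R^d$ be open. Suppose that $|\omega^{-1}(\Omega)|\le\zeta(|J|+r)$ for every $(\mathbf e,1/\zeta)$-graph $\omega:J\to\R^d$. Then there is a Lipschitz function $w:\R^d\to[0,\zeta r]$ such that, almost everywhere, $-\zeta\le\partial_{\mathbf e}w\le1$, the gradient of $w$ orthogonal to $\mathbf e$ has norm at most $2\zeta$, and $\partial_{\mathbf e}w\ge1-\zeta$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $w(x)$ be the supremum of $|\omega^{-1}(\Omega)|-\zeta|J|-u$ over $u\ge0$ and over graphs $\omega:J\to\R^d$ ending at $x+u\mathbf e$. Then $0\le w\le\zeta r$.

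Let $t>0$. Increasing $u$ by $t$ shows that $w(x)\ge w(x+t\mathbf e)-t$. Conversely, a competitor for $x$ gives one for $x+t\mathbf e$: decrease $u$ by $t$ if $u\ge t$, and otherwise append the segment from $x+u\mathbf e$ to $x+t\mathbf e$. Thus $w(x+t\mathbf e)-w(x)$ is at least $-\zeta t$, and it is at least $(1-\zeta)t$ if $[x,x+t\mathbf e]\subset\Omega$. Finally, for $y\perp\mathbf e$, appending the segment from $x+u\mathbf e$ to $x+y+(u+\zeta|y|)\mathbf e$ gives $w(x+y)\ge w(x)-2\zeta|y|$.
\end{proof}

Since $\Omega$ is open, the supremum may be restricted to a countable family of polygonal curves. So $w$ depends measurably on $\Omega$.

\section{The invariance of thick points under diffeomorphisms}\label{sec_inv}

Theorem \ref{th_inv} will follow from a comparison of two nearby matrix fields.

\begin{proposition}\label{prop_step}
Let $A,A'$ be matrix fields, equal to $\mathrm{Id}$ outside a compact set $S$, with $\|(A')^{-1}A-\mathrm{Id}\|_\infty\le1/10$. Let $\Lambda$ be a closed ball and let $\epsilon>0$. One can construct from $W$ a white noise $W'$ and a random map $v:\R^d\to\R^d$ with the following properties. The map $v$ is supported in the $\epsilon$-neighbourhood of $S$, and satisfies $\|v\|_\infty\le\epsilon$ and $\Lip(v)\le1/2$. If $Y$ is built from $(A,W)$ and $Y'$ from $(A',W')$, then almost surely
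\[
\sup_{x\in\Lambda}|Y'_t(x+v(x))-Y_t(x)|=o(t).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th_inv} given Proposition \ref{prop_step}]
Let $\Lambda_1\subset U$ be a compact neighbourhood of $\Lambda$. Choose a matrix field $A$ that equals $(D\psi^{\mathsf T}D\psi)^{1/2}$ on $\Lambda_1$ and $\mathrm{Id}$ outside a compact subset of $U$. For $N$ large, Proposition \ref{prop_step} applies to consecutive terms of the sequence $(1-i/N)\mathrm{Id}+(i/N)A$, $0\le i\le N$.

Composing the $N$ maps $\id+v$, we obtain a white noise $\widetilde W$ and a bi-Lipschitz homeomorphism $\chi$ of $\R^d$. This homeomorphism is the identity outside a fixed compact subset of $U$, and is as close to the identity as we wish. In particular we may assume that $\chi(\Lambda)\subset\Lambda_1$. With $\widetilde Y$ built from $(A,\widetilde W)$, we have
\[
\sup_\Lambda|\widetilde Y_t\circ\chi-Y^{\mathrm{Id}}_t|=o(t)\qquad\text{almost surely.}
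\]

Define a white noise on $V\times[0,\infty)$ by $W'(f)=\widetilde W(|\det D\psi|^{1/2}f\circ\psi)$, where $\psi$ acts on the space variable. Extend it independently outside $V$, and build $Y'$ from $(\mathrm{Id},W')$. Since $q$ is radial, for $x\in\Lambda_1$ the kernels of $Y'_t(\psi(x))$ and $\widetilde Y_t(x)$ at time $u$ differ by $O(e^{-u})$ in $L^2(dy)$. Hence $Y'_t(\psi(x))-\widetilde Y_t(x)$ has bounded variance. A union bound over an $e^{-2t}$-net at integer times, together with \eqref{eq_grad}, shows that it is $O(\sqrt t)$ uniformly on $\Lambda_1$. We set $\varphi=\psi\circ\chi$ and conclude by \eqref{eq_compare}.
\end{proof}

Note that $h'$ and $\varphi$ are built from $h$'s noise and independent randomness. Countably many of these couplings can therefore be realised together with the same $h$.

\subsection{Reduction to a finite range of scales}

We keep the notation of Proposition \ref{prop_step}. For a map $v$, set
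\[
B_v(x)=A'(x+v(x))^{-1}A(x)-\mathrm{Id}.
\]
The map $\id+v$ matches the two matrix fields exactly at the points where $Dv=B_v$. Fix $\epsilon_0>0$ such that $\|B_v\|_\infty\le1/8$ whenever $\|v\|_\infty\le2\epsilon_0$. We say that $W'$ is \emph{constructed up to time $s$} if it is an $\F_s$-measurable white noise on $\R^d\times[0,s]$.

\begin{lemma}\label{lem_stage}
There is $C<\infty$ such that, for every small $\eta>0$, there are $T\ge1$ and $s_*\ge T^4$ with the following property. Let $s\ge s_*$ and $n\ge1$. Suppose that $W'$ is constructed up to time $s$, and that $v$ is an $\F_s$-measurable Lipschitz map with $\|v\|_\infty\le\epsilon_0$ and $\|B_v-Dv\|_\infty\le1/4$. Then one can extend $W'$ up to time $s+nT$ and find an $\F_{s+nT}$-measurable Lipschitz map $\hat v$ such that:
\begin{enumerate}
\item[(a)] $\hat v$ is supported within distance $e^{-s}$ of $S\cup\operatorname{supp}v$, and
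\[
\|\hat v-v\|_\infty\le Ce^{-s},\qquad\|B_{\hat v}-D\hat v\|_\infty\le\|B_v-Dv\|_\infty+C\eta;
\]
\item[(b)] with probability at least $1-Ce^{-s}$, for all $x\in\Lambda$ and $t\in\{s+T,\dots,s+nT\}$,
\[
|Y'_{s,t}(x+\hat v(x))-Y_{s,t}(x)|\le C\eta t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_step} given Lemma \ref{lem_stage}]
Let $\eta_p=2^{-p}\eta_0$ with $\sum_pC\eta_p\le1/10$, and let $T_p$ be the corresponding values of $T$. Choose times $s_p\ge s_*(\eta_p)$ such that $s_0$ is large, $s_{p+1}\ge2s_p$, and $s_{p+1}-s_p$ is a multiple of $T_p$. Start with $v^{(0)}=0$ and with $W'=W$ up to time $s_0$. Apply Lemma \ref{lem_stage} on $[s_p,s_{p+1}]$ to pass from $v^{(p)}$ to $v^{(p+1)}$.

By (a), the hypotheses of the lemma persist and $\Lip(v^{(p)})\le3/8$. The maps converge to a limit $v$ with $\|v-v^{(p)}\|_\infty\le Ce^{-s_p}$. If $s_0$ is large, $v$ has the required size and support.

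By the Borel--Cantelli lemma, (b) holds for all large $p$. Let $t\in[s_p,s_{p+1}]$ and $u_i=\min(t,s_{i+1})$. By \eqref{eq_grad}, replacing $v$ by $v^{(i+1)}$ in $Y'_{s_i,u_i}(x+v(x))$ costs at most $C\sqrt{u_i}$. Rounding $t$ down to $s_p+T_p\mathbb Z$ costs at most $CT_p\sqrt t\le Ct^{3/4}$. Hence
\[
\sup_{x\in\Lambda}|Y'_t(x+v(x))-Y_t(x)|\le O(1)+Ct^{3/4}+C\sum_{i\le p}(\eta_iu_i+\sqrt{u_i}).
\]
This is $o(t)$, because the $s_i$ grow geometrically and $\eta_i\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_stage}}

Throughout, $C$ and the constants in $O(\cdot)$ do not depend on $\eta$. Set
\[
\theta=\eta^2,\qquad\zeta=\eta^3,\qquad L=1/\zeta,\qquad\beta=c_0\eta\zeta^{d+1},
\]
where $c_0=c_0(d)$ is small. Let $T$ be large in terms of $\eta$, and such that Lemma \ref{lem_curves} applies to both $A$ and $A'$. Then set
\[
\kappa=\eta e^{-T},\qquad R=1+\kappa^{-1}\log(1/\eta).
\]
Finally, take $s_*\ge\max(T^4,RT/\theta)$ so large that $Ce^{-s_*}\le\min(\eta,\epsilon_0)$. We split time into windows by writing
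\[
t_j=s+jT,\qquad r_j=e^{-t_j},\qquad X_j=Y_{t_j,t_{j+1}},\qquad X'_j=Y'_{t_j,t_{j+1}}.
\]

Let $\tilde v$ be a mollification of $v$ at scale $r_0$, and let $G=B_{\tilde v}-D\tilde v$. Since $B_v$ is $C$-Lipschitz,
\begin{equation}\label{eq_G}
\|\tilde v-v\|_\infty\le Cr_0,\qquad\|G\|_\infty\le\|B_v-Dv\|_\infty+Cr_0,\qquad\Lip(G)\le C/r_0 .
\end{equation}
We will construct $\F_{t_j}$-measurable maps $m_j:\R^d\to\R^d$, starting from $m_0=0$, and put
\[
v_j=\tilde v+Gm_j,\qquad\Phi_j=\id+v_j,\qquad\hat v=v_n .
\]
The aim is to keep $m_j$ tiny, while making $Dm_j$ close to $\mathrm{Id}$ at those points where the field has often been large.

\subsubsection{Construction of the noise and of the map}

Suppose that $m_j$ has been defined and that $\Lip(v_j)\le1/2$. This bound will be checked in \eqref{eq_Dv}. For $f$ supported in $\R^d\times[t_j,t_{j+1}]$, set
\[
W'(f)=W\big((\det D\Phi_j)^{1/2}f\circ\Phi_j\big).
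\]
Given $\F_{t_j}$, this is an isometric image of the noise in the window. So $W'$ is now constructed up to time $t_{j+1}$. Let
\[
P_j=\{x:|X_j(x)|\ge\eta T\ \text{ or }\ |X_j'(\Phi_j(x))|\ge\eta T\}.
\]
A cube $Q$ of the grid $r_j\mathbb Z^d$ is \emph{good} if both $Z=X_j$ and $Z=X_j'\circ\Phi_j$ satisfy the following two conditions, in which $3Q$ is the concentric cube of triple side.
\begin{itemize}
\item The Lipschitz constant of $Z$ on $3Q$ is at most $\eta T/(2r_{j+1})$.
\item For every coordinate vector $\mathbf e$ and every $(\mathbf e,L)$-graph $\omega$ on $[0,3r_j]$ starting in $3Q$, we have $\int|Z(\omega)|\le\beta Tr_j$.
\end{itemize}
By \eqref{eq_tail} and Lemma \ref{lem_curves}, there is $c(\eta)>0$, independent of $T$, such that
\begin{equation}\label{eq_bad}
\PP(Q\text{ is not good}\mid\F_{t_j})\le e^{-c(\eta)T^2}.
\end{equation}

Let $\Omega_j$ be the union, over good cubes $Q$, of the open $r_{j+1}$-neighbourhoods of $P_j\cap Q$. On such a neighbourhood, one of the two fields has modulus at least $\eta T/2$. An $(\mathbf e,L)$-graph therefore spends time at most $4\beta r_j/\eta$ in it. During a time $r_j$, the graph meets at most $CL^d$ of the cubes $3Q$. By the choice of $\beta$, Lemma \ref{lem_width} applies to $\Omega_j$ with $r=r_j$.

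We now define the component of $m_{j+1}$ along a coordinate vector $\mathbf e$, and drop $\mathbf e$ from the notation. Let $w_j$ be the function given by Lemma \ref{lem_width}, mollified at scale $r_{j+1}$, and let $\sigma_j=(\partial_{\mathbf e}w_j)_+$. Then
\begin{equation}\label{eq_w}
0\le w_j\le\zeta r_j,\qquad\nabla w_j=\sigma_j\mathbf e+O(\zeta),\qquad0\le\sigma_j\le1,\qquad\Lip(\sigma_j)\le C/r_{j+1},
\end{equation}
and
\begin{equation}\label{eq_hit}
\sigma_j(x)\ge1/2\quad\text{if $x\in P_j$ and $x$ lies in a good cube.}
\end{equation}
Define the following functions of $x$:
\[
c_j=\sum_{i<j}(\sigma_i-\theta),\qquad b_j=e^{\min(c_j,0)},\qquad\pi_j=\prod_{i<j}(1-\kappa b_i\sigma_i),\qquad a_j=\kappa b_j\pi_j .
\]
We set $m_{j+1}=m_j+a_jw_j$. Here $\pi_j$ measures the distortion that remains to be corrected. The weight $b_j$ switches the correction off where the $\sigma_i$ have been small on average. Without it, the errors $O(\zeta)$ in \eqref{eq_w} would accumulate at such points.

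\subsubsection{Deterministic estimates}

We claim that at every point,
\begin{equation}\label{eq_weights}
\sum_{i<j}a_i\sigma_i=1-\pi_j,\qquad\sum_{i<j}a_i\le6/\theta,\qquad\text{and}\qquad c_j\ge R\ \Longrightarrow\ \pi_j\le\eta .
\end{equation}
The first identity holds because $a_i\sigma_i=\pi_i-\pi_{i+1}$.

For the second, let $F(c)=\int_{-\infty}^ce^{\min(u,0)}du$. Since $\log F'$ is nondecreasing and $1$-Lipschitz,
\[
F(c_{i+1})-F(c_i)\le b_i(e^{\sigma_i-\theta}-1)\le b_i(2\sigma_i-\theta/2).
\]
Multiply by $\kappa\pi_i$ and sum over $i<j$. As $\pi_i$ is nonincreasing and $F\ge0$, summation by parts gives $\sum_i\pi_i(F(c_i)-F(c_{i+1}))\le F(0)=1$. Hence $\frac\theta2\sum_ia_i\le2+\kappa\le3$.

For the third, suppose that $c_j\ge R$. Consider the indices $i<j$ that come after the last one with $c_i<0$, or all $i<j$ if there is none. They have $b_i=1$, and the sum of the corresponding $\sigma_i$ is at least $R-1$. So $\pi_j\le e^{-\kappa(R-1)}=\eta$, which proves \eqref{eq_weights}.

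By \eqref{eq_w}, the functions $\log b_j$ and $\log\pi_j$ are Lipschitz with constant $C\sum_{i<j}r_{i+1}^{-1}\le C/r_j$. Therefore $|w_j\nabla a_j|\le C\zeta a_j$. Using \eqref{eq_weights}, we get almost everywhere
\[
\nabla m_j=\sum_{i<j}a_i\big(\sigma_i\mathbf e+O(\zeta)\big)=(1-\pi_j)\mathbf e+O(\eta).
\]

We now restore the dependence on the direction. The matrix $\mathrm{Id}-Dm_j$ is within $O(\eta)$ of the diagonal matrix with entries $\pi_j^{\mathbf e}$. We also have $\|m_{j+1}-m_j\|_\infty\le C\kappa\zeta r_j$. For small $\eta$, this gives
\begin{equation}\label{eq_disp}
\|m_j\|_\infty\le\eta r_0,\qquad\|\Phi_n-\Phi_j\|_\infty\le\eta r_{j+1}.
\end{equation}
Since $B_{\tilde v}-Dv_j=G(\mathrm{Id}-Dm_j)-(DG)m_j$, we deduce from \eqref{eq_G} that
\begin{equation}\label{eq_Dv}
|B_{v_j}-Dv_j|\le\|B_v-Dv\|_\infty\max_{\mathbf e}\pi_j^{\mathbf e}+C\eta\qquad\text{almost everywhere.}
\end{equation}
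In particular $\Lip(v_j)\le1/8+1/4+C\eta\le1/2$, so the construction can be continued. As $G$ vanishes outside $S\cup\operatorname{supp}\tilde v$, we have proved (a).

\subsubsection{Comparison of the two fields}

Put
\[
\Delta_j(x)=\eta+\max_{\mathbf e}\pi_j^{\mathbf e}(x),\qquad E_j(x)=X'_j(\Phi_j(x))-X_j(x).
\]
The function $\Delta_j$ is $\F_{t_j}$-measurable, and it varies by a bounded factor on balls of radius $Cr_j$. By \eqref{eq_Dv}, almost everywhere on $B(x,Cr_j)$,
\[
A'(\Phi_j(x))\,D\Phi_j=A(x)+O(\Delta_j(x)).
\]
At time $u$, the kernel of $X'_j(\Phi_j(x))$ with respect to $W$ is
\[
e^{du/2}\,q\big(e^uA'(\Phi_j(x))(\Phi_j(y)-\Phi_j(x))\big)\,\det\big(A'(\Phi_j(x))D\Phi_j(y)\big)^{1/2}.
\]
It differs from the kernel of $X_j(x)$ by $O(\Delta_j(x)e^{du/2})$, and both vanish outside $B(x,Ce^{-u})$. So, given $\F_{t_j}$, the variable $E_j(x)$ is centered Gaussian with variance at most $CT\Delta_j(x)^2$.

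Fix $1\le k\le n$ and a point $x\in\Lambda$, and write $t=t_k$, so that $k\le t/T$. With probability at least $1-3e^{-(2d+1)t}$, the following three statements hold:
\begin{gather}
\#\{j<k:\text{the cube of }r_j\mathbb Z^d\text{ containing $x$ is not good}\}\le\theta t/T,\label{eq_e1}\\
\sum_{j<k}E_j(x)^2/\Delta_j(x)^2\le CTt,\label{eq_e2}\\
\sum_{j<k}|X'_j(\Phi_n(x))-X'_j(\Phi_j(x))|\le C\eta t.\label{eq_e3}
\end{gather}
Indeed, by \eqref{eq_bad}, statement \eqref{eq_e1} fails with probability at most $2^ke^{-c(\eta)\theta Tt}$, which is small enough when $T$ is large. For \eqref{eq_e2}, use $\EE[\exp(cE_j^2/(T\Delta_j^2))\mid\F_{t_j}]\le2$ and Markov's inequality. For \eqref{eq_e3}, note that by \eqref{eq_disp} the $j$th term is at most $\eta\,\Xi_j$, where
\[
\Xi_j=r_{j+1}\sup_{B(\Phi_j(x),r_{j+1})}|\nabla X_j'| .
\]
By \eqref{eq_tail}, $\EE[e^{c\Xi_j^2}\mid\F_{t_j}]\le2$, and we conclude in the same way.

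Assume \eqref{eq_e1}--\eqref{eq_e3}, and divide the indices $j<k$ into three classes.
\begin{enumerate}
\item Those with $x\notin P_j$. They have $|E_j(x)|\le2\eta T$, so they contribute at most $2\eta t$ to $\sum_j|E_j(x)|$.
\item Those with $x\in P_j$ and $\Delta_j(x)\le2\eta$. By \eqref{eq_e2} and the Cauchy--Schwarz inequality, they contribute at most $2\eta\sqrt{k\cdot CTt}\le C\eta t$.
\item Those with $x\in P_j$ and $\Delta_j(x)>2\eta$. Let $j^*$ be the last one. For some direction, $\pi_{j^*}(x)>\eta$, so \eqref{eq_weights} gives $\sum_{j<j^*}\sigma_j(x)\le\theta k+R$. By \eqref{eq_hit} and \eqref{eq_e1}, this class has at most
\[
2(\theta k+R)+\theta t/T+1\le C\theta t/T
\]
elements, where we used $s\ge RT/\theta$. Since $\Delta_j\le2$, the bound \eqref{eq_e2} shows that it contributes at most $C\sqrt\theta\,t=C\eta t$.
\end{enumerate}
Together with \eqref{eq_e3}, this gives $|Y'_{s,t}(\Phi_n(x))-Y_{s,t}(x)|\le C\eta t$. We take a union bound over an $e^{-2t}$-net of $\Lambda$, and pass from the net to all of $\Lambda$ using \eqref{eq_grad}. The failure probability is at most $Ce^{-t}$. Summing over $k$ proves (b).\qed

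\section{The crossing levels and the dimension of thick points}\label{sec_cons}

Homology has rational coefficients from now on. A \emph{dual crossing} is a $(d-k)$-chain in $I^d$ that represents a non-zero class in $H_{d-k}(I^d,I^k\times\partial I^{d-k})$. By Alexander--Lefschetz duality, a compact subset of $I^d$ meets every dual crossing if and only if each of its neighbourhoods in $I^d$ contains a $k$-crossing. Consequently,
\begin{equation}\label{eq_dual}
\LL^k(f)=\inf_{z^*\text{ dual crossing}}\ \max_{|z^*|}f .
\end{equation}

We also need a stability property. For $a\in(0,1/2]$, define $\Theta_a(x,y)=((1+a)x,y/2)$ on $\R^k\times\R^{d-k}$. If $z$ is a $k$-crossing and $g$ is continuous on $|z|$, then
\begin{equation}\label{eq_stable}
\sup_{|z|}|g-\Theta_a|\le a/2\quad\Longrightarrow\quad g(|z|)\text{ meets every dual crossing.}
\end{equation}
Indeed, let $z^*$ be a dual crossing. Along the linear homotopy from $\Theta_a$ to $g$, the image of $\partial z$ avoids $I^d$ and the image of $z$ avoids $\partial z^*$. So the intersection number with $z^*$ keeps its non-zero value.

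\subsection{Proof of Theorem \ref{th_cross}}

Write $Y_t=Y_t^{\mathrm{Id}}$ and $\mu_t^k(\mathsf B)=\EE\LL^k(Y_t\circ\mathsf B)$. The functional $\LL^k$ is $1$-Lipschitz for the supremum norm. Gaussian concentration gives
\[
\PP\big(|\LL^k(Y_t\circ\mathsf B)-\mu_t^k(\mathsf B)|>u\big)\le2e^{-u^2/2t}.
\]
By the Borel--Cantelli lemma, \eqref{eq_grad} and \eqref{eq_compare}, it follows that
\begin{equation}\label{eq_conc}
\LL^k(h_{e^{-t}}\circ\mathsf B)=\mu_t^k(\mathsf B)+o(t)\qquad\text{almost surely.}
\end{equation}
Let $\mu_t^k=\mu_t^k(\id)$. The second ingredient of the proof is a gap between consecutive crossing levels.

\begin{lemma}\label{lem_gap}
There is $\delta>0$ such that $\mu_t^k\ge\mu_t^{k+1}+\delta t-o(t)$ for all $1\le k\le d-2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th_cross} given Lemma \ref{lem_gap}]
Take $a$ so small that $\Theta_a(I^d)$ lies in the domain of $\mathsf B'$. Apply Theorem \ref{th_inv} to $\psi=\mathsf B'\circ\Theta_a\circ\mathsf B^{-1}$ and $\Lambda=\mathsf B(I^d)$. If $\epsilon$ is small, the map $g=(\mathsf B')^{-1}\circ\varphi\circ\mathsf B$ is within $a/2$ of $\Theta_a$ on $I^d$. By \eqref{eq_stable} and \eqref{eq_dual},
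\[
\LL^k(h'_r\circ\mathsf B')\ge\LL^k(h_r\circ\mathsf B)-o(\log1/r)\qquad\text{almost surely.}
\]
Applying \eqref{eq_conc} to $h$ and to $h'$, we get $\mu_t^k(\mathsf B')\ge\mu_t^k(\mathsf B)-o(t)$. Exchanging the two boxes proves (i).

It remains to prove (ii) and (iii) for $\mathsf B=\id$. The law of $Y_t$ is invariant under a change of sign and under permutations of the coordinates. So \eqref{eq_dual} gives $\mu_t^{d-k}=-\mu_t^k$. For $k\le d/2$, Lemma \ref{lem_gap} yields
\[
2\mu_t^k=\mu_t^k-\mu_t^{d-k}\ge(d-2k)\delta t-o(t).
\]
This is (ii), and (iii) follows from $\mu_t^{d-k}=-\mu_t^k$.
\end{proof}

To prove Lemma \ref{lem_gap}, we raise the field outside a sparse union of balls. As in fractal percolation \cite{CCGS}, these balls can be avoided at the cost of one dimension. The recursion below is of the type used by Gou\'er\'e \cite{Gou}.

\begin{proof}[Proof of Lemma \ref{lem_gap}]
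By \eqref{eq_grad}, it suffices to consider integer times $n$. Let $\alpha>0$ be small. For $j\ge0$ and each cube $Q$ of the grid $e^{-j}\mathbb Z^d$, let $\xi_Q=e^{dj/2}W(Q\times[j,j+1])$. Independently for each such cube, couple $\xi_Q$ with a standard Gaussian $\tilde\xi_Q$ so that $\PP(\tilde\xi_Q\ne\xi_Q+\alpha)\le\alpha$. Replace the coordinates $\xi_Q$ of $W$ by the $\tilde\xi_Q$, and keep the orthogonal part of $W$. This gives a white noise, with associated field $\widetilde Y$.

Whenever $\tilde\xi_Q\ne\xi_Q+\alpha$, mark the closed ball of radius $de^{-j}$ concentric with $Q$. Let $\mathcal G_n$ be the union of the marked balls of levels $j<n$. Outside $\mathcal G_n$ we have
\[
\widetilde Y_n-Y_n=c_1\alpha n,\qquad\text{where }c_1=\int_0^1e^{-du/2}du\int q>0 .
\]

Let $p_n$ be the supremum over $x$ of the probability that $\mathcal G_n$ crosses the annulus $\{1/4\le|y-x|\le1\}$, with $p_n=0$ for $n\le0$. Fix an integer $m$ with $(d+1)e^{-m}<1/10$. With probability at least $1-C\alpha$, no marked ball of level less than $m$ meets this annulus. On that event, a crossing meets the spheres of radii $1/2$ and $3/4$ around $x$. It therefore crosses two copies of the annulus scaled by $e^{-m}$, one centered in a fixed finite net of each sphere. These two crossing events involve only levels at least $m$, and they are independent. By scaling,
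\[
p_n\le C_0\alpha+C_0p_{n-m}^2 .
\]
For small $\alpha$, induction gives $p_n\le2C_0\alpha$ for all $n$. We may thus fix $\alpha$ so that, for every $n$, with probability at least $1/2$, no component of $\mathcal G_n\cap I^d$ meets both of the faces $F_\pm=\{x_{k+1}=\pm1\}$.

On this event there is a relatively open set $O\subset I^d$ containing $F_-$, whose closure avoids $F_+$ and whose relative boundary $\partial O$ avoids $\mathcal G_n$. Let $z$ be a $(k+1)$-crossing. Subdivide it finely, and let $z_1$ be the sum of its simplices that meet $O$. Modulo chains in $\partial I^k\times I^{d-k}$, we have $\partial z_1=z_--z'$, where $z_-$ is the part of $\partial z$ in $F_-$ and $z'$ is supported close to $\partial O$. Since $z_-$ is a $k$-crossing, so is $z'$. Its support lies in $|z|\setminus\mathcal G_n$. Therefore, with probability at least $1/2$,
\[
\LL^k(\widetilde Y_n)\ge\LL^{k+1}(Y_n)+c_1\alpha n .
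\]
Concentration now gives the lemma with $\delta=c_1\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{th_dim}}

We use three standard facts about $\dim_\Q$; see \cite{Dra}.
\begin{itemize}
\item If a compact set is a countable union of compact sets, its dimension is the maximum of theirs.
\item A compact subset of $\R^d$ of dimension $d$ has non-empty interior.
\item If $K\subset\R^d$ is compact and $\dim_\Q K=k$, then $H^j_c(K\cap D)=0$ for all $j>k$ and all open $D$, while $H^k_c(K\cap D)\ne0$ for some open ball $D$.
\end{itemize}

The following lemma produces a crossing from an arbitrary compact set of large dimension. The set may be wildly embedded, so we allow ourselves to modify the ambient space away from it.

\begin{lemma}\label{lem_top}
Let $K\subset\R^d$ be compact with $k=\dim_\Q K\in[d/2,d-1]$. Then there are a compact set $K'\subset K$ and a smooth embedding $\psi_0$ of a neighbourhood of $K'$ into $\R^d$ such that $\psi_0(K')$ is contained in $I^d=I^k\times I^{d-k}$ and meets every dual crossing.
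\end{lemma}

\begin{proof}[Proof of Theorem \ref{th_dim} given Lemma \ref{lem_top}]
Consider all pairs $(\Lambda,\psi)$ in which $\Lambda$ is a finite union of closed cubes with rational vertices, and $\psi$ is a polynomial map with rational coefficients that is a diffeomorphism on a neighbourhood of $\Lambda$. There are countably many such pairs. For each of them, realise the coupling $(h',\varphi)$ of Theorem \ref{th_inv} with $\epsilon=1/8$ and with the same field $h$. We work on the event of probability one on which all these couplings satisfy the conclusion of Theorem \ref{th_inv}, and all the fields $h'$ satisfy Theorem \ref{th_cross}(iii) for $\mathsf B=\id$.

For $m\in\mathbb N$, define the compact set
\[
K_m=\{x:|x|\le m,\ h_r(x)\ge m^{-1}\log1/r\ \text{ for all }r\le1/m\}.
\]
By continuity in $r$, the set $\T_*(h)$ is the union of the $K_m$ and of the analogous sets for $-h$. By symmetry and the countable sum theorem, it suffices to show that $\dim_\Q K_m<d/2$ for every $m$.

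Suppose that this fails for some $m$. Then $K_m$ contains a compact set $K$ of dimension $k\in[d/2,d-1]$; if $\dim_\Q K_m=d$, take a $(d-1)$-dimensional cube. Let $K'$ and $\psi_0$ be given by Lemma \ref{lem_top}. By $C^1$ approximation, there is a pair $(\Lambda,\psi)$ in our family such that $\Lambda$ is a neighbourhood of $K'$ and $|\psi-\Theta_{1/2}\circ\psi_0|\le1/8$ on $\Lambda$. The corresponding map $\varphi\circ\psi_0^{-1}$ is then within $1/4$ of $\Theta_{1/2}$ near $\psi_0(K')$.

Every neighbourhood of $\psi_0(K')$ in $I^d$ contains a $k$-crossing. By \eqref{eq_stable} and compactness, $\varphi(K')$ meets every dual crossing. Hence, by \eqref{eq_dual},
\[
\LL^k(h'_r)\ge\min_{K'}h'_r\circ\varphi\ge\big(m^{-1}-o(1)\big)\log1/r .
\]
Since $k\ge d/2$, this contradicts Theorem \ref{th_cross}(iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_top}]
Put $l=d-k$, so that $1\le l\le d/2$. Choose an open ball $D$ with $H_c^k(K\cap D)\ne0$. Write $K_D=K\cap D$ and $O=D\setminus K$. By duality, $H_j(D,O)\cong H_c^{d-j}(K_D)$. This group vanishes for $j<l$ and is non-zero for $j=l$.

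We first find a smooth $d$-manifold $M$, obtained by modifying $D$ on a compact subset of $O$, and a map
\[
f:(I^l,\partial I^l)\to(M,M\setminus K_D)
\]
whose class in $H_l(M,M\setminus K_D)$ is non-zero. If $l\le2$, take $M=D$. In that case $H_l(D,O)\cong\widetilde H_{l-1}(O)$ is generated by pairs of points or by loops, and these bound arcs or discs in $D$.

Suppose now that $l\ge3$, so that $d\ge6$ and $O$ is connected. Attach $2$-cells along loops in $O$ that generate $\pi_1(O)$. Both $O$ and $D$ become simply connected, and their relative homology is unchanged. We use the rational Hurewicz theorem \cite{FHT}: if $X'\subset X$ are simply connected, $l\geq3$ and $H_j(X,X';\Q)=0$ for $j<l$, then $\pi_l(X,X')\otimes\Q\cong H_l(X,X';\Q)$. It provides a map of $(I^l,\partial I^l)$ into the enlarged pair with non-zero homology class.

This map uses only finitely many of the new cells. We may assume that their attaching loops are smooth, embedded and disjoint. Their normal bundles are trivial, so we can perform surgery along them inside $O$. Let $M$ be the resulting manifold. The trace of the surgery is homotopy equivalent to $D$ with these cells attached. It is also obtained from $M\times[0,1]$ by attaching handles of index $d-1$ away from $K_D$. Both statements remain true with $O$ and $M\setminus K_D$ in place of $D$ and $M$. Since $l<d-1$, our map is homotopic, as a map of pairs, to a map $f$ into $(M,M\setminus K_D)$.

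Next we make $f$ a smooth embedding. If $l=1$, simply take an embedded arc with the same endpoints. Otherwise, since $2l\le d$, a generic $f$ is an immersion with finitely many transverse double points, all in the interior. We remove each of them by pushing one sheet along an arc in the other sheet and across its boundary. This homotopy is fixed on $\partial I^l$, so the homology class does not change.

The normal bundle of a disc is trivial. A thin tubular neighbourhood therefore gives a smooth embedding $J$ of a neighbourhood of $I^k\times I^l$ into $M$, with $J(0,\cdot)=f$ and $J(I^k\times\partial I^l)\cap K_D=\emptyset$. For any dual crossing $z^*$, the class of $J(z^*)$ in $H_l(M,M\setminus K_D)$ is a non-zero multiple of that of $f$. So $J(z^*)$ meets $K_D$. The set $K'=K_D\cap J(I^d)$ is compact, and it has a neighbourhood in $M$ that is an open subset of $D$. We take $\psi_0=J^{-1}$ on a small such neighbourhood.
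\end{proof}

\end{document}
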